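\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\lev}{{\rm Lev}}
\newcommand{\TP}{{\rm TP}}
\newcommand{\SCH}{{\rm SCH}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\pp}{{\rm pp}}
\newcommand{\restr}{\upharpoonright}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[The Strong Tree Property and Solovay's Theorem]{The Strong Tree Property and Solovay's Theorem at Weakly Inaccessible Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E04, 03E05, 03E55}
\keywords{tree property, singular cardinal hypothesis, pcf theory.}

\begin{abstract}
By a theorem of Solovay, the Singular Cardinal Hypothesis holds above an inaccessible cardinal with the strong tree property. We prove that it holds above every \emph{weakly} inaccessible cardinal with that property. Hence, if a weakly inaccessible cardinal exists, the strong tree property cannot hold at all regular cardinals above $\aleph_1.$ For successor cardinals we reach the same conclusion under either of two additional hypotheses.
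\end{abstract}

\maketitle

\section{Introduction}

Which theorems about a large cardinal survive when the cardinal keeps its combinatorics but ceases to be a strong limit? This paper considers that question for Solovay's theorem \cite{Solovay}, according to which the Singular Cardinal Hypothesis (\SCH) holds above a strongly compact cardinal. The combinatorial part of strong compactness is the \emph{strong tree property}, defined in \S\ref{stp}: by Jech \cite{Jech}, the two notions coincide for inaccessible cardinals. Weiss \cite{Weiss} showed that $\aleph_2$ can have the strong tree property, and even the stronger \emph{super tree property}. Fontanella \cite{Fontanella} and Unger \cite{Unger} obtained both at all the $\aleph_n$ with $n\geq 2$ together. The strong tree property can also hold at a weakly inaccessible cardinal that is not a strong limit, for instance after $\kappa$ Cohen reals are added to a strongly compact $\kappa.$ Two questions have come out of this work (see \cite{HS, CHMNSU, LH, Adkisson}).
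\begin{enumerate}
\item[(A)] Does the strong tree property at $\kappa$ imply \SCH\ above $\kappa$?
\item[(B)] Can every regular cardinal above $\aleph_1$ have the strong tree property?
\end{enumerate}

The known extensions of Solovay's theorem start from other hypotheses. Viale \cite{VialeGuessing} and Krueger \cite{Krueger} derive \SCH\ from the guessing principle ISP, and Lambie-Hanson and Stejskalov\'a \cite{LHS} from a weakening of it. The closest result to ours is due to Lambie-Hanson \cite{LH}. He shows that a two-cardinal narrow system property at $\kappa$ implies Shelah's Strong Hypothesis above $\kappa,$ that is, $\pp(\mu)=\mu^+$ for all singular $\mu>\kappa.$ Adkisson \cite{Adkisson} recently pointed out what keeps that argument from answering (A): the systems involved do generate trees, but the levels of those trees may be too large. See also Matet \cite{Matet} for the effect of related selection principles on covering numbers. As far as we know, no positive answer to (A) has appeared for cardinals that are not strongly inaccessible. We prove the following.

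\begin{theorem}\label{main} Let $\kappa\geq\aleph_2$ be a regular cardinal with the strong tree property. Assume one of the following:
\begin{enumerate}
\item[(a)] $\kappa$ is weakly inaccessible;
\item[(b)] $\{\delta<\eta^+;\ \cf(\delta)=\kappa\}\in I[\eta^+]$ whenever $\cf(\eta)<\kappa<\eta;$
\item[(c)] $\kappa$ is inaccessible in an inner model $W$ such that $(W,V)$ has the $\kappa$-covering property.
\end{enumerate}
Then $[\lambda]^{<\kappa}$ has a cofinal subset of size $\lambda$ for every regular $\lambda\geq\kappa.$ In particular, Shelah's Strong Hypothesis and \SCH\ hold above $\kappa.$
\end{theorem}

Case (a) is the main result. It settles (A) for all regular limit cardinals, with no assumption on cardinal exponentiation, and it gives a negative answer to (B) as soon as there is a weakly inaccessible cardinal. We do not settle (A) for successor cardinals, nor (B) in a universe without weakly inaccessibles. Cases (b) and (c) restrict what a counterexample could look like; by (c), none can be obtained by collapsing an inaccessible cardinal in the usual way.

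One of our counting arguments resembles a device from the proof of Fontanella's Second Preservation Theorem \cite[Theorem 4.2]{Fontanella}. There a small set is covered by a set from an inner model, and the arithmetic of that model leaves fewer than $\kappa$ possible restrictions. Fontanella uses this count to pull a branch back from a generic extension. We use ours to bound the levels of a tree, which leads directly to case (c). In cases (a) and (b) no inner model is available, and we cover small sets by entries of matrices, one matrix for each singular cardinal. Matrices of this kind, and their use in proofs of \SCH, come from Viale \cite{VialePFA}, and the final covering argument goes back to Solovay. The new step is Theorem \ref{second}, which bounds the number of restrictions by an induction through all the singular cardinals below the least counterexample.

Here is the plan. Sections \ref{prelim} and \ref{stp} collect the background and the definitions. In \S\ref{firstsec} we count how often a matrix can change on a small set. In \S\ref{least} and \S\ref{closedsec} we attach a particular matrix to the least counterexample, and in \S\ref{secondsec} we count its restrictions. The proof is completed in \S\ref{final}.

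\section{Preliminaries and Notation}\label{prelim}

Throughout the paper $\kappa\geq\aleph_2$ is a regular cardinal, and a set is \emph{small} if it has size less than $\kappa.$ We let $\Sigma$ be the class of all cardinals $\eta$ with $\cf(\eta)<\kappa<\eta.$ For a cardinal $\lambda\geq\kappa,$ we write $u(\lambda)$ for the least size of a cofinal subset of $([\lambda]^{<\kappa},\subseteq).$ The function $u$ is non-decreasing, $u(\lambda)\geq\lambda,$ and $u(\kappa)=\kappa.$

\begin{lemma}\label{easy} If $\cf(\lambda)\geq\kappa$ and $u(\nu)\leq\nu^+$ for every cardinal $\nu\in[\kappa,\lambda),$ then $u(\lambda)=\lambda.$
\end{lemma}

\begin{proof} Every small subset of $\lambda$ is included in some $\alpha<\lambda,$ and each $[\alpha]^{<\kappa}$ has a cofinal subset of size at most $\lambda.$ \end{proof}

For an inner model $W,$ the pair $(W,V)$ has the \emph{$\kappa$-covering property} if every small set of ordinals is included in a set of $W$ whose size in $W$ is less than $\kappa.$

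For $\eta\in\Sigma,$ we call $\eta^+$ \emph{$\kappa$-approachable} if $\{\delta<\eta^+;\ \cf(\delta)=\kappa\}$ belongs to Shelah's ideal $I[\eta^+].$ This means that there are a club $E\subseteq\eta^+$ and a sequence $\langle a_\zeta;\ \zeta<\eta^+\rangle$ of subsets of $\eta^+$ with the following property: every $\delta\in E$ of cofinality $\kappa$ has an unbounded subset of order type $\kappa$ whose proper initial segments all belong to $\{a_\zeta;\ \zeta<\delta\}.$

We need two theorems of Shelah \cite{Shelah}; proofs can also be found in \cite[\S 2]{AM}.

\begin{lemma}\label{guess}(Shelah) Let $\theta$ be an infinite regular cardinal and let $S=\{\alpha<\theta^{++};\ \cf(\alpha)=\theta\}.$ There is a sequence $\langle S_\alpha;\ \alpha\in S\rangle$ such that $S_\alpha$ is a club of $\alpha$ of order type $\theta,$ and every club of $\theta^{++}$ includes some $S_\alpha.$
\end{lemma}

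\begin{lemma}\label{repr}(Shelah) Let $\mu$ be a singular cardinal of uncountable cofinality. There are a club $C\subseteq\mu$ of order type $\cf(\mu),$ consisting of cardinals, and a family of $\mu^+$ functions in $\prod_{\nu\in C}\nu^+,$ such that every function in that product is eventually strictly below a member of the family.
\end{lemma}

For $\mu$ singular, $\pp(\mu)$ is the supremum of the cofinalities of the ultraproducts $\prod A/U,$ where $A$ is a set of $\cf(\mu)$ regular cardinals cofinal in $\mu,$ and $U$ is an ultrafilter on $A$ that contains no bounded set. One always has $\pp(\mu)\geq\mu^+.$ The next lemma is used only to derive Theorem \ref{main} from its first conclusion.

\begin{lemma}\label{silver} Let $\mu$ be a singular cardinal of uncountable cofinality.
\begin{enumerate}
\item (Silver \cite{Silver}) If $2^\nu=\nu^+$ for stationarily many $\nu<\mu,$ then $2^\mu=\mu^+.$
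\item (Shelah \cite[II, 2.4]{Shelah}) If $\pp(\nu)=\nu^+$ for stationarily many $\nu<\mu,$ then $\pp(\mu)=\mu^+.$
\end{enumerate}
\end{lemma}

\section{The Strong Tree Property and Thin Families}\label{stp}

We follow the terminology of \cite{Fontanella}.

\begin{definition} Let $\lambda\geq\kappa.$ A \emph{$(\kappa,\lambda)$-tree} is a set $F$ of functions from small subsets of $\lambda$ to $2$ such that:
\begin{enumerate}
\item $F$ is closed under restrictions;
\item for every small $X\subseteq\lambda,$ the level $\lev_X(F):=\{f\in F;\ \dom(f)=X\}$ is non-empty and small.
\end{enumerate}
A \emph{cofinal branch} for $F$ is a function $b:\lambda\to 2$ whose restrictions to small sets all lie in $F.$ We say that $(\kappa,\lambda)$-\TP\ holds if each $(\kappa,\lambda)$-tree has such a branch, and that $\kappa$ has the \emph{strong tree property} if $(\kappa,\lambda)$-\TP\ holds for every $\lambda\geq\kappa.$
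\end{definition}

If $\kappa\leq\lambda'\leq\lambda,$ then $(\kappa,\lambda)$-\TP\ implies $(\kappa,\lambda')$-\TP, as one sees by extending the nodes of a tree by zeros. Also, $(\kappa,\kappa)$-\TP\ is equivalent to the usual tree property at $\kappa.$

When $\kappa$ is inaccessible, the levels are automatically small. In general their smallness is the whole difficulty, so we give it a name (compare \cite{FK}).

\begin{definition} The \emph{traces} of a family $\mathcal{A}$ on a set $Y$ are the sets $a\cap Y$ with $a\in\mathcal{A}.$ The family is \emph{thin} if it has fewer than $\kappa$ traces on every small set.
\end{definition}

The following lemma is the counting argument mentioned in the introduction.

\begin{lemma}\label{inner} Suppose that $\kappa$ is inaccessible in an inner model $W$ and that $(W,V)$ has the $\kappa$-covering property. Then $[\lambda]^{<\kappa}$ has a thin cofinal subset for every $\lambda\geq\kappa.$
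\end{lemma}

\begin{proof} The family $\mathcal{A}=([\lambda]^{<\kappa})^W$ is cofinal. Given a small $Y\subseteq\lambda,$ take $Y'\in\mathcal{A}$ that includes $Y.$ A trace of $\mathcal{A}$ on $Y$ is determined by a trace on $Y',$ and $Y'$ has fewer than $\kappa$ subsets in $W.$ \end{proof}

\section{The First Counting Theorem}\label{firstsec}

For every $\eta\in\Sigma,$ fix an increasing sequence $\langle\eta_i;\ i<\cf(\eta)\rangle$ of regular cardinals with limit $\eta$ and with $\eta_0>\kappa^{++}.$ In this section $\eta\in\Sigma$ is fixed and $\sigma=\cf(\eta).$

\begin{definition} A \emph{frame} for $\eta$ is a family $\langle B(i,\xi);\ i<\sigma,\ \xi<\eta^+\rangle$ such that for every $\xi$:
\begin{enumerate}
\item $\langle B(i,\xi);\ i<\sigma\rangle$ is $\subseteq$-increasing with union $\xi,$ and $|B(i,\xi)|\leq\eta_i;$
\item if $\xi$ is a limit ordinal and $\cf(\xi)\leq\kappa^{++},$ then $B(0,\xi)$ includes a club of $\xi.$
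\end{enumerate}
The frame is \emph{good} if every $\delta<\eta^+$ of cofinality $\kappa$ has an unbounded subset $A$ such that each subset of $A$ bounded in $\delta$ is included in some $B(i,\xi)$ with $\xi<\delta.$
\end{definition}

Frames exist, because $|\xi|\leq\eta$ for $\xi<\eta^+$ and $\eta_0>\kappa^{++}.$

\begin{lemma}\label{good} If $\eta^+$ is $\kappa$-approachable, then $\eta$ has a good frame.
\end{lemma}

\begin{proof} Let $E$ and $\langle a_\zeta;\ \zeta<\eta^+\rangle$ witness approachability. Let $\langle\varepsilon_\xi;\ \xi<\eta^+\rangle$ enumerate $E$ increasingly, and let $\pi(\alpha)$ be the least $\xi$ with $\alpha<\varepsilon_\xi.$ Start from any frame. For each $\xi,$ the family
$$\{\pi[a_\zeta]\cap\xi;\ \zeta<\varepsilon_\xi\textrm{ and }a_\zeta\textrm{ is small}\}$$
has size at most $\eta.$ Write it as an increasing union of $\sigma$ subfamilies, the $i$-th of size at most $\eta_i,$ and add the union of the $i$-th subfamily to $B(i,\xi).$ The result is again a frame.

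Let $\cf(\delta)=\kappa.$ Then $\cf(\varepsilon_\delta)=\kappa;$ take $A'\subseteq\varepsilon_\delta$ as in the definition of approachability. The set $A=\pi[A']$ is an unbounded subset of $\delta.$ For $\xi_0<\delta$ we have $A\cap\xi_0\subseteq\pi[A'\cap\varepsilon_{\xi_0}],$ and $A'\cap\varepsilon_{\xi_0}$ is a small set $a_\zeta$ with $\zeta<\varepsilon_\delta.$ If $\xi\in(\xi_0,\delta)$ is such that $\zeta<\varepsilon_\xi,$ then $A\cap\xi_0\subseteq B(i,\xi)$ for some $i.$ \end{proof}

From now on every $\eta\in\Sigma$ that we consider comes with a fixed frame $B_\eta,$ which is good if $\eta$ has a good frame. We drop the subscript when it is clear.

\begin{definition} An \emph{$\eta$-matrix} of length $\ell\leq\eta^+$ is a family of sets $Z=\langle Z(i,\xi);\ i<\sigma,\ \xi<\ell\rangle$ such that:
\begin{enumerate}
\item $\langle Z(i,\xi);\ i<\sigma\rangle$ is $\subseteq$-increasing, and $|Z(i,\xi)|\leq\eta_i;$
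\item if $\zeta\in B(i,\xi),$ then $Z(i,\zeta)\subseteq Z(i,\xi).$
\end{enumerate}
An ordinal $\xi<\ell$ is a \emph{jump} of a set $Y$ if for every $\zeta<\xi$ there are unboundedly many $i<\sigma$ with $Y\cap Z(i,\zeta)\neq Y\cap Z(i,\xi).$ We denote by $J_Z(Y)$ the set of jumps of $Y.$
\end{definition}

Note that if $\zeta<\xi,$ then $Z(i,\zeta)\subseteq Z(i,\xi)$ for all large $i.$ Note also that whether $\xi$ is a jump depends only on the columns of $Z$ up to $\xi.$

\begin{lemma}\label{jumps} Let $Z$ be an $\eta$-matrix of length $\ell.$
\begin{enumerate}
\item For every $\xi<\ell$ there is a jump $\zeta\leq\xi$ of $Y$ such that $Y\cap Z(i,\zeta)=Y\cap Z(i,\xi)$ for all large $i.$
\item If $z\subseteq Y,$ then $J_Z(z)\subseteq J_Z(Y).$
\item If $\xi$ is the least ordinal such that $z\subseteq Z(i,\xi)$ for some $i,$ then $\xi\in J_Z(z).$
\item If $\xi<\ell$ and $Y$ has a jump in $(\zeta,\xi],$ then $Y\cap Z(i,\xi)\not\subseteq Z(i,\zeta)$ for unboundedly many $i.$
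\end{enumerate}
\end{lemma}

\begin{proof} For (1), take the least $\zeta$ for which the equality holds for all large $i.$ Item (2) is immediate. In (3), we have $z\cap Z(i,\xi)=z$ for all large $i,$ whereas $z\cap Z(i,\zeta)\neq z$ for all $\zeta<\xi$ and all $i.$ For (4), let $\xi'$ be the jump. Then $Z(i,\zeta)\subseteq Z(i,\xi')\subseteq Z(i,\xi)$ for all large $i,$ and for unboundedly many $i$ the first inclusion is strict on $Y.$ \end{proof}

\begin{lemma}\label{nochain} Let $Z$ be an $\eta$-matrix of length $\ell,$ and let $\theta>|Y|+\sigma$ be regular. There are no ordinals $\zeta_t<\xi_t<\ell,$ for $t<\theta,$ such that for every $t$:
\begin{enumerate}
\item $\bigcup_{s<t}Z(i,\xi_s)\subseteq Z(i,\zeta_t)$ for all large $i;$
\item $Y$ has a jump in $(\zeta_t,\xi_t].$
\end{enumerate}
\end{lemma}

\begin{proof} Otherwise, by Lemma \ref{jumps}(4), for every $t$ there are $i_t<\sigma$ and
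$$y_t\in (Y\cap Z(i_t,\xi_t))\setminus\bigcup_{s<t}Z(i_t,\xi_s).$$
The index $i_t$ is constant on a set of size $\theta,$ and on that set the points $y_t$ are distinct. This contradicts $|Y|<\theta.$ \end{proof}

The first part of the next theorem is proved by Shelah's club guessing argument for strongly increasing sequences (see \cite[\S 2]{AM}). Lambie-Hanson and Stejskalov\'a \cite{LHS} showed, in different terms, that the jumps of a small set are bounded in $\eta^+.$ We need a bound on their number.

\begin{theorem}\label{first}(First Counting Theorem) Let $Z$ be an $\eta$-matrix, let $Y$ be small, and let $\theta=(|Y|+\sigma)^+.$
\begin{enumerate}
\item $|J_Z(Y)|\leq\theta^{++}\leq\kappa^{++}.$
\item If $\kappa$ is a limit cardinal, or if the frame is good, then $J_Z(Y)$ is small.
\end{enumerate}
\end{theorem}

\begin{proof} (1) Suppose not, and let $\delta$ be the supremum of the first $\theta^{+3}$ jumps of $Y,$ so that $\cf(\delta)=\theta^{+3}.$ Take $\langle S_\alpha;\ \alpha\in S\rangle$ from Lemma \ref{guess}. We build an increasing continuous sequence $\langle\gamma_k;\ k<\theta^{++}\rangle$ of ordinals below $\delta,$ starting from $\gamma_0=0.$ Given $\gamma_k,$ ask for each $\alpha\in S$ whether some $\beta<\delta$ satisfies
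$$(*)^\alpha_k\qquad\bigcup\{Z(i,\gamma_l);\ l\in S_\alpha,\ l\leq k\}\subseteq Z(i,\beta)\ \textrm{ for all large }i.$$
If $\beta$ satisfies $(*)^\alpha_k,$ so does every larger ordinal below $\delta.$ As $|S|<\cf(\delta),$ there is a single $\beta_k\in(\gamma_k,\delta)$ that satisfies $(*)^\alpha_k$ for every $\alpha$ for which the answer is positive. Let $\gamma_{k+1}$ be a jump of $Y$ in $(\beta_k,\delta).$

Let $\gamma=\sup_k\gamma_k.$ Then $\gamma<\delta$ and $\cf(\gamma)=\theta^{++}\leq\kappa^{++},$ so $B(0,\gamma)$ includes a club of $\gamma.$ Hence there is $\alpha\in S$ such that $\gamma_l\in B(0,\gamma)$ for all $l\in S_\alpha.$ For this $\alpha,$ the ordinal $\gamma$ satisfies $(*)^\alpha_k$ for every $k,$ and therefore $\beta_k$ satisfies $(*)^\alpha_k.$

Enumerate $S_\alpha$ increasingly as $\langle k_t;\ t<\theta\rangle,$ and put $\zeta_t=\beta_{k_t}$ and $\xi_t=\gamma_{k_{t+1}}.$ For $s<t$ we have $k_{s+1}\leq k_t,$ so $(*)^\alpha_{k_t}$ gives the first condition of Lemma \ref{nochain}. The jump $\gamma_{k_t+1}$ gives the second. This is a contradiction.

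(2) If $\kappa$ is a limit cardinal, then $\theta^{++}<\kappa.$ Now suppose that the frame is good and that $Y$ has at least $\kappa$ jumps. Let $\delta$ be the supremum of the first $\kappa$ of them, and let $A\subseteq\delta$ witness goodness. We choose $\zeta_t<\delta$ and $\xi_t\in A$ by induction on $t<\kappa.$ The set $\{\xi_s;\ s<t\}$ is bounded in $\delta,$ so it is included in $B(i,\zeta_t)$ for some $\zeta_t<\delta$ and all large $i.$ Take $\xi_t\in A$ above a jump greater than $\zeta_t.$ These ordinals contradict Lemma \ref{nochain}, applied with $\kappa$ in place of $\theta.$ \end{proof}

\section{The Least Counterexample}\label{least}

In this section and the next two, we assume that $\mu$ is the least cardinal $\geq\kappa$ with $u(\mu)>\mu^+.$ By Lemma \ref{easy}, $\mu\in\Sigma,$ and $u(\nu)=\nu$ for every regular $\nu\in[\kappa,\mu).$ The tree property plays no role until \S\ref{final}. We begin with a variant of Silver's argument.

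\begin{lemma}\label{omega} $\cf(\mu)=\omega.$
\end{lemma}

\begin{proof} Suppose that $\cf(\mu)>\omega.$ Take $C$ and $\langle g_\xi;\ \xi<\mu^+\rangle$ from Lemma \ref{repr}, with $\min C>\kappa.$ For $\nu\in C,$ let $\{x^\nu_\beta;\ \beta<\nu^+\}$ be cofinal in $[\nu]^{<\kappa},$ and fix injections $h_{\xi,\nu}:g_\xi(\nu)\to\nu.$ For $\xi<\mu^+$ and $\rho\in C,$ put
$$K_{\xi,\rho}=\bigcup\{x^\nu_\beta;\ \nu\in C,\ \beta<g_\xi(\nu),\ h_{\xi,\nu}(\beta)<\rho\}.$$
This set has size at most $\rho.$

Let $z\subseteq\mu$ be small. Choose $f(\nu)<\nu^+$ with $z\cap\nu\subseteq x^\nu_{f(\nu)},$ and then $\xi$ such that $f$ is eventually below $g_\xi.$ The map $\nu\mapsto h_{\xi,\nu}(f(\nu))$ is regressive on a tail of $C.$ By pressing down on the limit points of $C,$ it is less than some fixed $\rho\in C$ for unboundedly many $\nu.$ So $z\subseteq K_{\xi,\rho}.$ Each $[K_{\xi,\rho}]^{<\kappa}$ has a cofinal subset of size less than $\mu,$ hence $u(\mu)\leq\mu^+,$ a contradiction. \end{proof}

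Thus the fixed sequence of regular cardinals converging to $\mu$ has the form $\langle\mu_n;\ n<\omega\rangle,$ and $u(\mu_n)=\mu_n.$

Let $\eta\in\Sigma$ be less than $\mu.$ As $u(\eta)\leq\eta^+,$ there is a cofinal subset $\{x_\xi;\ \xi<\eta^+\}$ of $[\eta]^{<\kappa}.$ Define by induction on $\xi<\eta^+$
$$Z_\eta(i,\xi)=x_\xi\cup\bigcup\{Z_\eta(i,\zeta);\ \zeta\in B_\eta(i,\xi)\}.$$
Then $Z_\eta$ is an $\eta$-matrix, and every small subset of $\eta$ is included in one of its entries. We write $J_\eta$ for $J_{Z_\eta}.$ Finally, we fix:
\begin{enumerate}
\item an injection $p_{\eta,i,\xi}:Z_\eta(i,\xi)\to\eta_i$ for each of these entries;
\item a bijection $e_\gamma:\gamma\to|\gamma|$ for each $\gamma<\mu^+;$
\item a cofinal subset $\mathcal{A}$ of $[\mu^+]^{<\kappa},$ which is thin if a thin one exists.
\end{enumerate}

\section{Closed Sets}\label{closedsec}

No $\mu$-matrix can cover all the small subsets of $\mu.$ We construct a $\mu$-matrix $Z_\mu$ of length $\mu^+$ whose entries are closed under the operations of \S\ref{least} and under the analogous operations given by the earlier columns. Say that a set $N$ \emph{respects} an injection $p$ if, for all $\alpha\in\dom(p),$ we have $\alpha\in N\Leftrightarrow p(\alpha)\in N.$

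\begin{definition}\label{closed} Let $\delta<\mu^+.$ Assume given a $\mu$-matrix $Z_\mu\restr\delta$ of length $\delta$ whose entries are subsets of $\mu^+,$ with injections $p_{\mu,i,\xi}:Z_\mu(i,\xi)\to\mu_i$ for $i<\omega$ and $\xi<\delta.$ A set $N\subseteq\mu^+$ is \emph{$\delta$-closed} if $\kappa\subseteq N$ and the following hold for every small $z\subseteq N$:
\begin{enumerate}
\item $\sup z\in N;$
\item $N$ respects $e_\gamma$ for every $\gamma\in N;$
\item if $\eta\in N\cap\Sigma$ and $\eta<\mu,$ then $J_\eta(z)\subseteq N,$ and $N$ respects $p_{\eta,i,\xi}$ for all $i<\cf(\eta)$ and $\xi\in N\cap\eta^+;$
\item $J_{Z_\mu\restr\delta}(z)\subseteq N,$ and $N$ respects $p_{\mu,i,\xi}$ for all $i<\omega$ and $\xi\in N\cap\delta;$
\item there is $a\in\mathcal{A}$ with $z\subseteq a\subseteq N.$
\end{enumerate}
\end{definition}

\begin{lemma}\label{closure} In the situation of Definition \ref{closed}, every subset of $\mu^+$ of size at most $\mu_n$ is included in a $\delta$-closed set of size at most $\mu_n.$
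\end{lemma}

\begin{proof} Let $\kappa\subseteq x\subseteq\mu^+$ with $|x|\leq\mu_n.$ Take a cofinal $\mathcal{C}\subseteq[x]^{<\kappa}$ of size at most $u(\mu_n)=\mu_n.$ We enlarge $x$ to a set $x'$ as follows. For each $c\in\mathcal{C},$ we add:
\begin{itemize}
\item the small set $\{\sup z;\ z\subseteq c\};$
\item the set $J_{Z_\mu\restr\delta}(c),$ and the sets $J_\eta(c)$ for $\eta\in x\cap\Sigma\cap\mu;$
\item the elements of some member of $\mathcal{A}$ that includes $c.$
\end{itemize}
We also add the image and the preimage of $x$ under each injection named in (2)--(4) of Definition \ref{closed}, read with $x$ in place of $N.$ There are at most $\mu_n$ such injections, and each set of jumps has size at most $\kappa^{++}<\mu_n$ by Theorem \ref{first}(1). So $|x'|\leq\mu_n.$

Iterate this operation $\kappa$ times, taking unions at limit stages, and let $N$ be the union of all the stages. Every small subset of $N$ is included in some stage. By Lemma \ref{jumps}(2), it follows that $N$ is $\delta$-closed. \end{proof}

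We now define $Z_\mu$ by induction on $\delta<\mu^+$ and, for each $\delta,$ by induction on $n<\omega.$ Let $Z_\mu(n,\delta)$ be a $\delta$-closed set of size at most $\mu_n$ that includes
$$\{\delta\}\cup\bigcup_{m<n}Z_\mu(m,\delta)\cup\bigcup\{Z_\mu(n,\zeta);\ \zeta\in B_\mu(n,\delta)\},$$
and choose an injection $p_{\mu,n,\delta}:Z_\mu(n,\delta)\to\mu_n.$ The result is a $\mu$-matrix of length $\mu^+.$ Since $\alpha\in Z_\mu(n,\alpha)$ for all $n,$ we have
\begin{equation}\label{cover}
\delta\subseteq\bigcup_{n<\omega}Z_\mu(n,\delta).
\end{equation}
We write $J_\mu$ for $J_{Z_\mu},$ and we let
$$\mathcal{N}=\{Z_\mu(n,\delta);\ n<\omega,\ \delta<\mu^+\}.$$

\section{The Second Counting Theorem}\label{secondsec}

\begin{theorem}\label{second}(Second Counting Theorem) Suppose that $J_\eta(Y)$ is small for every small set $Y$ and every $\eta\in\Sigma$ with $\eta\leq\mu.$ Then $\mathcal{N}$ is thin.
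\end{theorem}

\begin{proof} Suppose not. Let $\gamma\leq\mu^+$ be least such that $\mathcal{N}$ has at least $\kappa$ traces on some small subset of $\gamma,$ and fix such a subset $Y.$ Every member of $\mathcal{N}$ includes $\kappa,$ so $\gamma>\kappa.$ Adding one point to a set at most doubles the number of traces, so $\gamma$ is a limit ordinal. By minimality $Y$ is unbounded in $\gamma,$ hence $\cf(\gamma)<\kappa$ and $\gamma<\mu^+.$

Let $\langle\gamma_i;\ i<\cf(\gamma)\rangle$ be cofinal in $\gamma.$ A trace on $Y$ that is bounded in $\gamma$ is a trace on some $Y\cap\gamma_i.$ By the minimality of $\gamma$ and the regularity of $\kappa,$ there are fewer than $\kappa$ such traces. It remains to count the sets $z=N\cap Y$ that are unbounded in $\gamma,$ where $N=Z_\mu(n,\delta)\in\mathcal{N}.$ For such a set, $\gamma=\sup z\in N.$ We show that there are fewer than $\kappa$ of them, which is a contradiction.

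\medskip

\emph{Case 1: $\gamma$ is not a cardinal.} Since $N$ respects $e_\gamma,$ we have $z=\{\alpha\in Y;\ e_\gamma(\alpha)\in N\}.$ So $z$ is determined by the trace of $N$ on $e_\gamma[Y].$ This is a small subset of $|\gamma|<\gamma$ that does not depend on $N,$ and $\mathcal{N}$ has fewer than $\kappa$ traces on it.

\medskip

\emph{Case 2: $\gamma$ is a cardinal $\eta<\mu.$} Then $\eta\in N\cap\Sigma.$ The set $z$ is included in some entry of $Z_\eta.$ Let $\xi$ be least such that $z\subseteq Z_\eta(i,\xi)$ for some $i,$ and fix such an $i.$ By Lemma \ref{jumps}, $\xi\in J_\eta(z)\subseteq J_\eta(Y).$ By Definition \ref{closed}(3), $J_\eta(z)\subseteq N.$ So $\xi\in N,$ and $N$ respects $p_{\eta,i,\xi}.$ Therefore
\begin{equation}\label{describe}
z=\{\alpha\in Y\cap Z_\eta(i,\xi);\ p_{\eta,i,\xi}(\alpha)\in N\}.
\end{equation}
Thus $z$ is determined by the pair $(i,\xi)\in\cf(\eta)\times J_\eta(Y),$ together with the trace of $N$ on
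$$Y_{i,\xi}:=p_{\eta,i,\xi}[Y\cap Z_\eta(i,\xi)].$$
By hypothesis there are fewer than $\kappa$ such pairs. Each $Y_{i,\xi}$ is a small subset of $\eta_i<\gamma,$ so $\mathcal{N}$ has fewer than $\kappa$ traces on it. As $\kappa$ is regular, there are fewer than $\kappa$ possibilities for $z.$

\medskip

\emph{Case 3: $\gamma=\mu.$} Here $z\subseteq N=Z_\mu(n,\delta).$ So there is a least $\xi\leq\delta$ such that $z\subseteq Z_\mu(i,\xi)$ for some $i,$ and as before $\xi\in J_\mu(z)\subseteq J_\mu(Y).$ If $\xi=\delta,$ then $z$ is determined by $(n,\delta)\in\omega\times J_\mu(Y),$ which leaves fewer than $\kappa$ possibilities. If $\xi<\delta,$ then $\xi\in J_{Z_\mu\restr\delta}(z).$ By Definition \ref{closed}(4), $\xi\in N$ and $N$ respects $p_{\mu,i,\xi}.$ So (\ref{describe}) holds with $\eta=\mu,$ and we count as in Case 2. \end{proof}

With a thin cofinal family at hand, the count is shorter.

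\begin{lemma}\label{thinA} If $\mathcal{A}$ is thin, then $\mathcal{N}$ is thin.
\end{lemma}

\begin{proof} Let $N\in\mathcal{N}$ and let $Y$ be small. By Definition \ref{closed}(5), there is $a\in\mathcal{A}$ with $N\cap Y\subseteq a\subseteq N.$ Then $N\cap Y=a\cap Y,$ so every trace of $\mathcal{N}$ on $Y$ is a trace of $\mathcal{A}.$ \end{proof}

\section{The Final Theorem}\label{final}

We prove a local form of Theorem \ref{main}.

\begin{theorem}\label{local} Let $\lambda\geq\kappa$ be regular and assume $(\kappa,\lambda)$-\TP. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\kappa$ is a limit cardinal;
\item[(b)] $\eta^+$ is $\kappa$-approachable for every $\eta\in\Sigma$ below $\lambda;$
\item[(c)] $[\lambda]^{<\kappa}$ has a thin cofinal subset.
\end{enumerate}
Then $u(\lambda)=\lambda.$
\end{theorem}

\begin{proof} Suppose that $u(\lambda)>\lambda.$ By Lemma \ref{easy}, there is a least $\mu\geq\kappa$ with $u(\mu)>\mu^+,$ and $\mu<\lambda.$ In particular $(\kappa,\mu^+)$-\TP\ holds. Let $Z_\mu$ and $\mathcal{N}$ be as in \S\ref{closedsec}. The argument has three parts:
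\begin{enumerate}
\item we check that $\mathcal{N}$ is thin;
\item we turn $Z_\mu$ into a $(\kappa,\mu^+)$-tree $F;$
\item we use a cofinal branch for $F$ to show that $u(\mu)\leq\mu^+.$
\end{enumerate}

\subsection*{Part 1}

In case (a), Theorem \ref{first}(2) gives the hypothesis of Theorem \ref{second}. The same is true in case (b), because the frames $B_\eta$ for $\eta\leq\mu$ are then good by Lemma \ref{good}. In case (c), intersecting the members of a thin cofinal subset of $[\lambda]^{<\kappa}$ with $\mu^+$ gives a thin cofinal subset of $[\mu^+]^{<\kappa}.$ So $\mathcal{A}$ is thin, and Lemma \ref{thinA} applies. In all cases $\mathcal{N}$ is thin.

\subsection*{Part 2}

We use $\mu^+\times\omega$ in place of $\mu^+$ as the underlying set of the tree. For $\delta<\mu^+,$ define $d_\delta:\mu^+\times\omega\to 2$ by
$$d_\delta(\alpha,n)=1\Longleftrightarrow\alpha\in Z_\mu(n,\delta).$$
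Let $F$ be the set of all functions $f$ with small domain such that $f\subseteq d_\delta$ for unboundedly many $\delta<\mu^+.$ Clearly $F$ is closed under restrictions.

Let $X\subseteq\mu^+\times\omega$ be small, and take a small $Y\subseteq\mu^+$ with $X\subseteq Y\times\omega.$ By Theorem \ref{first}(1), $J_\mu(Y)$ has an upper bound $\delta_Y<\mu^+.$ Let $\delta\geq\delta_Y.$ By Lemma \ref{jumps}(1), there is $\zeta\leq\delta_Y$ such that $Y\cap Z_\mu(n,\zeta)=Y\cap Z_\mu(n,\delta)$ for all large $n.$ We also have $Z_\mu(n,\zeta)\subseteq Z_\mu(n,\delta_Y)\subseteq Z_\mu(n,\delta)$ for all large $n.$ Hence
$$Y\cap Z_\mu(n,\delta)=Y\cap Z_\mu(n,\delta_Y)\quad\textrm{for all but finitely many }n.$$
So, for $\delta\geq\delta_Y,$ the function $d_\delta\restr X$ is determined by a finite sequence of traces of $\mathcal{N}$ on $Y.$ By Part 1, fewer than $\kappa$ functions arise in this way. It follows that $\lev_X(F)$ is small. Since $\mu^+$ is regular, one of these functions arises for unboundedly many $\delta,$ so $\lev_X(F)$ is non-empty. Thus $F$ is a $(\kappa,\mu^+)$-tree.

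\subsection*{Part 3}

Let $b$ be a cofinal branch for $F,$ and put $b_n=\{\alpha<\mu^+;\ b(\alpha,n)=1\}.$ For every $\alpha<\mu^+,$ the function $b$ agrees on $\{\alpha\}\times\omega$ with some $d_\delta$ where $\delta>\alpha.$ By (\ref{cover}), $\alpha\in b_n$ for some $n.$ So we can fix $n$ such that $|b_n|=\mu^+.$

If $z\subseteq b_n$ is small, then $b$ agrees on $z\times\{n\}$ with some $d_\delta,$ which means that $z\subseteq Z_\mu(n,\delta).$ For each $\delta,$ choose a cofinal subset of $[b_n\cap Z_\mu(n,\delta)]^{<\kappa}$ of size at most $u(\mu_n)=\mu_n.$ The union of these $\mu^+$ families is cofinal in $[b_n]^{<\kappa}.$ Therefore $u(\mu)\leq u(\mu^+)\leq\mu^+,$ contrary to the choice of $\mu.$ \end{proof}

\begin{proof}[Proof of Theorem \ref{main}] By Theorem \ref{local} and Lemma \ref{inner}, $u(\lambda)=\lambda$ for every regular $\lambda\geq\kappa.$ Let $\mu>\kappa$ be singular, and assume first that $\cf(\mu)<\kappa.$ Fix a cofinal $\mathcal{C}\subseteq[\mu]^{<\kappa}$ of size at most $u(\mu^+)=\mu^+.$

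If $A\subseteq(\kappa,\mu)$ is a small set of regular cardinals, then the functions $\nu\mapsto\sup(c\cap\nu),$ for $c\in\mathcal{C},$ are cofinal in $\prod A.$ Hence $\pp(\mu)=\mu^+.$ If moreover $\mu$ is a strong limit, then
$$2^\mu=\mu^{\cf(\mu)}\leq|\mathcal{C}|\cdot 2^{<\kappa}\leq\mu^+.$$

Now assume that $\cf(\mu)\geq\kappa.$ The cardinals of cofinality $\omega$ in $(\kappa,\mu)$ form a stationary subset of $\mu,$ and so do the strong limits among them if $\mu$ is a strong limit. By the previous case and Lemma \ref{silver}, $\pp(\mu)=\mu^+,$ and $2^\mu=\mu^+$ if $\mu$ is a strong limit. \end{proof}

\begin{coroll} Let $\kappa$ be a weakly inaccessible cardinal with the strong tree property. Then:
\begin{enumerate}
\item $\lambda^{<\kappa}=\max(\lambda,2^{<\kappa})$ for every regular $\lambda\geq\kappa;$
\item the tree property fails at $\mu^{++}$ for every singular strong limit $\mu>\kappa.$
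\end{enumerate}
\end{coroll}

\begin{proof} For (1), we have $\lambda^{<\kappa}\leq u(\lambda)\cdot 2^{<\kappa}.$ For (2), we have $2^\mu=\mu^+,$ so there is a $\mu^{++}$-Aronszajn tree by Specker's theorem \cite{Specker}. \end{proof}

The proof of (2) works in all three cases of Theorem \ref{main}, which gives the following.

\begin{coroll} If every regular cardinal above $\aleph_1$ has the strong tree property, then there is no weakly inaccessible cardinal. Moreover, hypotheses (b) and (c) of Theorem \ref{main} then fail for every regular $\kappa\geq\aleph_2.$
\end{coroll}

\begin{remark} For a successor cardinal $\kappa$ with no further hypothesis, the proof stops at a single point. Theorem \ref{first} then gives only $|J_\eta(Y)|\leq\kappa^{++},$ whereas Theorem \ref{second} requires $|J_\eta(Y)|<\kappa.$ We do not know whether this gap can be closed.
\end{remark}

\end{document}
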